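\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\fS}{\overline{\mathfrak S}}
\newcommand{\fF}{\overline{\mathfrak F}}
\newcommand{\bI}{\overline{I}}
\newcommand{\bU}{\overline{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Varying infectivity and waning immunity: a short proof]{A short proof of the law of large numbers for epidemic models with varying infectivity and waning immunity}
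\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic epidemic model of Forien, Pang, Pardoux and Zotsa-Ngoufack, in which every infection gives the individual a new random pair of infectivity and susceptibility functions. We give a short proof of their functional law of large numbers (FLLN), under their assumptions.

Each individual is described by its current pair of functions and the date of its last infection. The population is then a pure jump process with bounded rates. One martingale bound and one stability estimate give the existence of the limit, its uniqueness and the convergence. No auxiliary i.i.d.\ processes, coupling, fixed point theorem, tightness argument or law of large numbers in Skorohod space is used.

The same description gives, in a few lines, their theorem that the epidemic dies out when $R_0$ is below the threshold.
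\end{abstract}

\maketitle

\section{Introduction}

For many diseases, an infected person is not equally contagious throughout the illness, and the protection that follows it fades little by little. Kermack and McKendrick included the first effect in their deterministic model of 1927 \cite{KM1}, and the second in \cite{KM2,KM3}. Forien, Pang and Pardoux \cite{FPP} derived the 1927 model from a stochastic model without reinfection. Forien, Pang, Pardoux and Zotsa-Ngoufack \cite{FPPZ} then introduced a model with reinfection, where infectivity and susceptibility are both random functions of the age of infection. Their main theorem is a functional law of large numbers (FLLN): as the population grows, the average susceptibility and the force of infection converge to the unique solution of a system of two integral equations.

Our purpose is to give a simpler proof of this theorem. The proof in \cite{FPPZ} follows the propagation of chaos method of Sznitman \cite{Sz}, in the form given by Chevallier \cite{Ch}. It first solves the integral equations, by a conservation law, a priori bounds and Picard iteration. It then constructs a nonlinear counting process and computes its law by splitting on the last infection. Next it couples the epidemic with i.i.d.\ copies of that process. Finally it applies Rao's law of large numbers for c\`adl\`ag processes \cite{Rao} to the copies.

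Later work keeps this plan. Baghdadi and Pardoux \cite{BP} use auxiliary i.i.d.\ processes for a malaria model. Zotsa Ngoufack \cite{ZN} uses the coupling and the Leray--Schauder theorem for a model with pulse vaccination. Foutel-Rodier, Charpentier and Gu\'erin \cite{FCG} rely on \cite{FPPZ} for the convergence of a related model. The work closest to ours is that of Gu\'erin and Zotsa-Ngoufack \cite{GZ}, on a variant with memory in which the random functions depend on a trait in $\R^d$. They write the martingale decomposition of the empirical measure of ages and traits, and study the limit equation in total variation. Their equation has a transport term and requires differentiable test functions, and their convergence proof involves a nonlinear stochastic differential system.

Let us describe our method, which rests on two choices. First, we record the \emph{date} of the last infection instead of the age of infection. The state of an individual is then constant between infections. The transport term disappears, and the generator maps bounded measurable functions to bounded measurable functions. Second, we compare two random probability measures through
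\[
\sup_{|f|\le1}\E\,|\mu(f)-\mu'(f)|,
\]
with the supremum \emph{outside} the expectation. With the supremum inside, the error would not tend to zero, because the limiting law of the infection dates has a density. With the supremum outside, the noise is of order $N^{-1/2}$ and the drift is Lipschitz, so the argument for finite-state Markov epidemics applies directly. Comparing two populations of different sizes also constructs the limit. The integral equations of \cite{FPPZ} are then the variation of constants formula for this limit.

The ingredients are classical, and our contribution is to show that together they replace all four steps above. The martingale and Gronwall scheme is Kurtz's \cite{Ku}. Replacing age by date is the method of characteristics, familiar from population equations for neurons \cite{Ge}. Distances of the above type are standard for particle filters, see for instance \cite{RvH}. Norris \cite{No} compares particle systems of different sizes to obtain a limit for Kac's model. Uniformity in time comes from the bracketing proof of the Glivenko--Cantelli theorem \cite[Theorem~2.4.1]{vdVW}. Beyond elementary measure theory, the proof uses only the isometry for compensated Poisson integrals, Doob's inequality and Gronwall's lemma.

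\subsection*{Organization of the paper}
Section~\ref{sec-model} recalls the model and Section~\ref{sec-FLLN} states the FLLN. Section~\ref{sec-dfe} states the extinction theorem of \cite{FPPZ}, which we recover as an application. The FLLN is proved in Section~\ref{sec-proofs}, and the extinction theorem in Section~\ref{sec-proof-dfe}. We do not revisit the results of \cite{FPPZ} on the endemic regime, on the PDE model, or on empirical measures of trajectories.

\subsection*{Notation}
We write $D$ for the space of real c\`adl\`ag functions on $\R_+$ with the Skorohod $J_1$ topology, and $D_+$ for its nonnegative elements. The integral of $f$ against a measure $\mu$ is $\mu(f)$. Results of \cite{FPPZ} are numbered as in the arXiv version.

\section{Model description}\label{sec-model}

\subsection{Definition of the model}
Fix $\lambda_*\in(0,\infty)$. A \emph{profile} is an element of
\[
\Theta:=\{(\ell,g)\in D^2:\ 0\le \ell\le\lambda_*,\ 0\le g\le1\}.
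\]
Its two components are the infectivity and the susceptibility, as functions of the time since infection. Its infected period is $\eta(\ell):=\sup\{t\ge0:\ell(t)>0\}$, with $\sup\emptyset=0$. The data of the model are two random pairs, $(\lambda_0,\gamma_0)$ for time $0$ and $(\lambda,\gamma)$ for later infections. We put $\eta_0:=\eta(\lambda_0)$ and $\eta:=\eta(\lambda)$. The following is Assumption~2.1 of \cite{FPPZ}.

\begin{assumption}\label{ass}
Almost surely,
\begin{enumerate}
\item[(i)] $(\lambda_0,\gamma_0)$ and $(\lambda,\gamma)$ belong to $\Theta$;
\item[(ii)] $\gamma_0$ vanishes on $[0,\eta_0)$ and $\gamma$ vanishes on $[0,\eta)$.
\end{enumerate}
\end{assumption}

There are $N$ individuals. Individual $k$ has a copy $(\lambda_{k,0},\gamma_{k,0})$ of $(\lambda_0,\gamma_0)$, copies $(\lambda_{k,i},\gamma_{k,i})_{i\ge1}$ of $(\lambda,\gamma)$, and a Poisson random measure $Q_k$ on $\R_+^2$ with Lebesgue intensity. All these objects are independent. Let $A_k^N(t)$ count the infections of $k$ during $(0,t]$, and let $\tau_k^N(t)$ be the date of the last one, or $0$ if there is none. The average susceptibility and the force of infection are
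\[
\fS^N(t):=\frac1N\sum_{k=1}^N\gamma_{k,A_k^N(t)}\big(t-\tau_k^N(t)\big),\qquad
\fF^N(t):=\frac1N\sum_{k=1}^N\lambda_{k,A_k^N(t)}\big(t-\tau_k^N(t)\big),
\]
and the dynamics are given by
\[
A_k^N(t)=\int_{[0,t]\times\R_+}\ind{u\le\Upsilon_k^N(s^-)}\,Q_k(ds,du),\qquad
\Upsilon_k^N(t):=\gamma_{k,A_k^N(t)}\big(t-\tau_k^N(t)\big)\,\fF^N(t).
\]
Since $\Upsilon_k^N\le\lambda_*$, only the atoms with $u\le\lambda_*$ matter. They are finitely many on bounded time intervals, and the process is built by examining them in chronological order.

\subsection{Proportions of infected and uninfected individuals}
These are
\[
\bI^N(t):=\frac1N\sum_{k=1}^N\mathbf 1\big\{t-\tau_k^N(t)<\eta(\lambda_{k,A_k^N(t)})\big\},\qquad \bU^N(t):=1-\bI^N(t).
\]

\section{Functional law of large numbers}\label{sec-FLLN}

Set $\bI(0):=\P(\eta_0>0)$ and
\[
\overline\lambda_0(t):=\E[\lambda_0(t)\mid\eta_0>0],\quad
\overline\lambda(t):=\E[\lambda(t)],\quad
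F_0^c(t):=\P(\eta_0>t\mid\eta_0>0),\quad
F^c(t):=\P(\eta>t).
\]
Then $\bI(0)\overline\lambda_0(t)=\E[\lambda_0(t)]$ and $\bI(0)F_0^c(t)=\P(\eta_0>t)$, both products being read as $0$ if $\bI(0)=0$. The limit is described by the system
\begin{equation}\label{eq-xy}
\left\{
\begin{aligned}
x(t)&=\E\Big[\gamma_0(t)\,e^{-\int_0^t\gamma_0(r)y(r)dr}\Big]
+\int_0^t\E\Big[\gamma(t-s)\,e^{-\int_s^t\gamma(r-s)y(r)dr}\Big]x(s)y(s)\,ds,\\
y(t)&=\bI(0)\overline\lambda_0(t)+\int_0^t\overline\lambda(t-s)\,x(s)y(s)\,ds.
\end{aligned}
\right.
\end{equation}
The next two theorems are due to Forien, Pang, Pardoux and Zotsa-Ngoufack \cite[Theorems~3.1 and~3.2]{FPPZ}. Both are proved in Section~\ref{sec-proofs}.

\begin{theorem}\label{thm-exist}
Under Assumption~\ref{ass}, the system \eqref{eq-xy} has exactly one solution $(\fS,\fF)$ in $D_+^2$.
\end{theorem}

\begin{theorem}\label{thm-FLLN}
Under Assumption~\ref{ass}, as $N\to\infty$,
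\[
(\fS^N,\fF^N)\to(\fS,\fF)\quad\text{and}\quad(\bU^N,\bI^N)\to(\bU,\bI)\qquad\text{in probability in }D^2,
\]
where
\begin{align}
\bU(t)&=\E\Big[\ind{t\ge\eta_0}\,e^{-\int_0^t\gamma_0(r)\fF(r)dr}\Big]
+\int_0^t\E\Big[\ind{t-s\ge\eta}\,e^{-\int_s^t\gamma(r-s)\fF(r)dr}\Big]\fS(s)\fF(s)\,ds,\label{eq-U}\\
\bI(t)&=\bI(0)F_0^c(t)+\int_0^tF^c(t-s)\,\fS(s)\fF(s)\,ds.\label{eq-I}
\end{align}
More precisely, for each of the four processes and each $T$, the supremum of the error over $[0,T]$ tends to $0$ in $L^1$. At a fixed time $t$, the mean absolute errors of $\fS^N$, $\fF^N/\lambda_*$, $\bU^N$ and $\bI^N$ are at most $C_t/\sqrt N$, where
\[
C_t:=\big(1+4\sqrt{\lambda_*t}\,\big)e^{4\lambda_*t}.
\]
\end{theorem}

\begin{remark}
Part (ii) of Assumption~\ref{ass} is used only to remove exponential factors from \eqref{eq-I} and from the second line of \eqref{eq-xy}. If these factors are kept, the proof covers the model without (ii), which is also discussed in \cite{FPPZ}.
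\end{remark}

\begin{remark}
Theorem~3.1 of \cite{FPPZ} adds that $(\fS,\fF)$ is continuous when $\gamma_0$ has bounded variation and $\E[\gamma_0(\cdot)]$ and $\overline\lambda_0$ are continuous. This is not part of the FLLN, and it needs a slightly stronger hypothesis. By dominated convergence the two integrals in \eqref{eq-xy} are continuous in $t$. So the solution is continuous if $\overline\lambda_0$ is continuous and $\gamma_0$ has no fixed time of discontinuity. On the other hand, let $(\lambda_0,\gamma_0)$ take the three values $((1-t)_+,0)$, $(0,\ind{t<1})$ and $(0,\ind{t\ge1})$ with equal probabilities. Then $\E[\gamma_0(t)]=1/3$ and $\overline\lambda_0(t)=(1-t)_+$, but $\fS$ jumps at time $1$ by $\frac13\big(1-\exp(-\int_0^1\fF)\big)>0$.
\end{remark}

\section{The disease-free equilibrium}\label{sec-dfe}

Let $R_0:=\int_0^\infty\overline\lambda(t)dt$, $\gamma_*:=\sup_t\gamma(t)$ and $\gamma_{0,*}:=\sup_t\gamma_0(t)$. The following statement contains \cite[Theorem~4.1]{FPPZ}, where the initial profiles are also required to have a particular form. It is proved in Section~\ref{sec-proof-dfe} and plays no role in the FLLN.

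\begin{theorem}\label{thm-dfe}
Suppose that Assumption~\ref{ass} holds, that $\eta_0$ and $\eta$ are integrable, and that $\gamma_0$ and $\gamma$ are almost surely non-decreasing. If $R_0<\E[1/\gamma_*]\le\infty$, then $(\fS(t),\fF(t),\bU(t),\bI(t))\to(\fS_*,0,1,0)$ as $t\to\infty$, where
\[
\fS_*=\E\Big[\gamma_{0,*}\,e^{-\int_0^\infty\gamma_0(r)\fF(r)dr}\Big]
+\int_0^\infty\E\Big[\gamma_*\,e^{-\int_s^\infty\gamma(r-s)\fF(r)dr}\Big]\fS(s)\fF(s)\,ds.
\]
If $\gamma_{0,*}=\gamma_*=1$ almost surely, then $\fS_*=1$.
\end{theorem}

\section{Proofs for the FLLN}\label{sec-proofs}

\subsection{The population as a pure jump process}
Let $\cZ:=\Theta\times\R_+$. The state of individual $k$ is its current profile together with the date at which it was received:
\[
Z_k^N(t):=\big(\lambda_{k,A_k^N(t)},\,\gamma_{k,A_k^N(t)},\,\tau_k^N(t)\big)\in\cZ,\qquad
\mu_t^N:=\frac1N\sum_{k=1}^N\delta_{Z_k^N(t)}.
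\]
It changes only when $k$ is infected. Let $\pi$ be the law of $(\lambda_0,\gamma_0,0)$ and $\nu_s$ the law of $(\lambda,\gamma,s)$. For $z=(\ell,g,s)\in\cZ$, define
\[
\Gamma_t(z):=g(t-s)\ind{s\le t},\qquad
\Lambda_t(z):=\ell(t-s)\ind{s\le t},\qquad
J_t(z):=\ind{s\le t<s+\eta(\ell)}.
\]
These functions are measurable in $(t,z)$ and c\`adl\`ag in $t$, and
\begin{equation}\label{eq-obs}
\fS^N(t)=\mu_t^N(\Gamma_t),\qquad \fF^N(t)=\mu_t^N(\Lambda_t),\qquad \bI^N(t)=\mu_t^N(J_t).
\end{equation}

Let $\cB$ be the set of measurable functions $f:\cZ\to[-1,1]$. A \emph{flow} is a family $\mu=(\mu_t)_{t\ge0}$ of probability measures on $\cZ$, random or not, such that $(\mu_t(f))_{t\ge0}$ is a c\`adl\`ag process for each $f\in\cB$. Its \emph{residual} is
\[
\cR_t(\mu,f):=\mu_t(f)-\pi(f)-\int_0^t\mu_s(\Lambda_s)\,\mu_s(G_sf)\,ds,
\qquad\text{where}\quad G_sf:=\Gamma_s\cdot\big(\nu_s(f)-f\big).
\]
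Note that $|G_sf|\le2$ for $f\in\cB$. For a family $Y=(Y_t(f))_{t\ge0,f\in\cB}$, such as a residual or the difference of two flows, we set
\[
\|Y\|_T:=\sup_{f\in\cB}\ \E\Big[\sup_{t\le T}|Y_t(f)|\Big].
\]
For two deterministic flows, $\|\mu-\mu'\|_T$ is the supremum over $t\le T$ of the total variation norm of $\mu_t-\mu'_t$.

We first show that $\mu^N$ has a small residual, and then that flows with small residuals are close.

\begin{lemma}\label{lem-noise}
For all $N$ and $T$, $\ \|\cR(\mu^N)\|_T\le\big(1+4\sqrt{\lambda_*T}\,\big)/\sqrt N$.
\end{lemma}

\begin{proof}
In the chronological construction, each infection uses a profile that has played no role so far. Given all the atoms and all the profiles already used, it has the law $P$ of $(\lambda,\gamma)$. The law of $\mu^N$ is therefore unchanged if we mark every atom with its own independent profile $\theta\sim P$, to be used if that atom causes an infection. The lemma concerns only this law. So we may take the $Q_k$ to be independent Poisson measures with intensity $ds\,du\,P(d\theta)$, and then
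\[
\mu_t^N(f)-\mu_0^N(f)=\frac1N\sum_{k=1}^N\int_{[0,t]\times\R_+\times\Theta}
\big[f(\theta,s)-f(Z_k^N(s^-))\big]\ind{u\le\Upsilon_k^N(s^-)}\,Q_k(ds,du,d\theta).
\]
The integrands are predictable, and $\Upsilon_k^N(s^-)=\Gamma_s(Z_k^N(s))\,\mu_s^N(\Lambda_s)$ for all but countably many $s$. Hence the compensator of the right side is $\int_0^t\mu_s^N(\Lambda_s)\mu_s^N(G_sf)ds$, and
\[
\cR_t(\mu^N,f)=(\mu_0^N-\pi)(f)+M_t,
\]
where $M$ is the martingale obtained by compensating the $Q_k$. Let $f\in\cB$. The first term is an average of $N$ centered i.i.d.\ variables of variance at most $1$, so its $L^1$ norm is at most $1/\sqrt N$. The integrands are bounded by $2\cdot\ind{u\le\lambda_*}$, so the isometry gives $\E[M_T^2]\le4\lambda_*T/N$. By Doob's inequality, $\E[\sup_{t\le T}|M_t|]\le4\sqrt{\lambda_*T/N}$.
\end{proof}

\begin{lemma}\label{lem-stab}
For any two flows $\mu,\mu'$ on the same probability space,
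\begin{align}
\|\mu-\mu'\|_T&\le e^{4\lambda_*T}\,\|\cR(\mu)-\cR(\mu')\|_T,\label{eq-stab}\\
\|\cR(\mu)-\cR(\mu')\|_T&\le(1+4\lambda_*T)\,\|\mu-\mu'\|_T.\label{eq-cont}
\end{align}
\end{lemma}

\begin{proof}
Write $\Delta=\mu-\mu'$. For $f\in\cB$,
\[
\Delta_t(f)-\big(\cR_t(\mu,f)-\cR_t(\mu',f)\big)
=\int_0^t\big[\Delta_s(\Lambda_s)\,\mu_s(G_sf)+\mu'_s(\Lambda_s)\,\Delta_s(G_sf)\big]ds.
\]
The functions $\Lambda_s/\lambda_*$ and $G_sf/2$ are deterministic elements of $\cB$. So the expected absolute value of the integrand is at most $4\lambda_*\|\Delta\|_s$, and for every $t$,
\[
\big\|\Delta-\big(\cR(\mu)-\cR(\mu')\big)\big\|_t\le4\lambda_*\int_0^t\|\Delta\|_s\,ds.
\]
The function $s\mapsto\|\Delta\|_s$ is non-decreasing and bounded by $2$. This gives \eqref{eq-cont} directly, and \eqref{eq-stab} by Gronwall's lemma.
\end{proof}

\begin{prop}\label{prop-limit}
There is exactly one deterministic flow $\mu$ with $\cR(\mu)=0$. It satisfies
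\begin{equation}\label{eq-rate}
\|\mu^N-\mu\|_T\le C_T/\sqrt N\qquad\text{for all }N\text{ and }T,
\end{equation}
and $|\mu_t(f)-\mu_s(f)|\le2\lambda_*|t-s|$ for $f\in\cB$.
\end{prop}

\begin{proof}
Let $m^N_t(f):=\E[\mu_t^N(f)]$, which defines a deterministic flow. Let $\widetilde\mu^{K}$ be a copy of $\mu^K$ independent of $\mu^N$. By Jensen's inequality (twice), \eqref{eq-stab} and Lemma~\ref{lem-noise},
\[
\|m^N-m^K\|_T\le\|\mu^N-m^K\|_T\le\|\mu^N-\widetilde\mu^{K}\|_T\le C_T\big(N^{-1/2}+K^{-1/2}\big).
\]
The probability measures on $\cZ$ are complete for total variation, so $m^K$ converges, locally uniformly in time, to a deterministic flow $\mu$. Letting $K\to\infty$ in the bound on the second term gives \eqref{eq-rate}. Then $\cR(\mu)=0$, by \eqref{eq-cont} and Lemma~\ref{lem-noise} with $N\to\infty$. Uniqueness follows from \eqref{eq-stab}. The last claim holds because the integrand in the definition of $\cR$ is bounded by $2\lambda_*$.
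\end{proof}

From now on $\mu$ denotes this flow.

\subsection{The integral equations}
Given $x,y\in D_+$, define finite measures $\rho_t$ on $\cZ$ by
\begin{equation}\label{eq-rho}
\rho_t(f):=\pi(fe_{0,t})+\int_0^t\nu_s(fe_{s,t})\,x(s)y(s)\,ds,\qquad
e_{s,t}(z):=\exp\Big(-\int_s^t\Gamma_r(z)y(r)\,dr\Big).
\end{equation}

\begin{lemma}\label{lem-linear}
Among measurable families of measures with locally bounded mass, $\rho$ is the only solution of the linear equation
\begin{equation}\label{eq-linear}
\rho_t(f)=\pi(f)+\int_0^ty(r)\big[x(r)\nu_r(f)-\rho_r(\Gamma_rf)\big]dr,\qquad t\ge0,\ f\in\cB.
\end{equation}
\end{lemma}

\begin{proof}
Inserting $e_{s,t}=1-\int_s^t\Gamma_r\,e_{s,r}\,y(r)\,dr$ in \eqref{eq-rho} and using Fubini's theorem gives \eqref{eq-linear}. Since $\Gamma_rf\in\cB$, the difference $\Delta$ of two solutions satisfies $\|\Delta\|_t\le\int_0^ty(r)\|\Delta\|_r\,dr$. It vanishes by Gronwall's lemma.
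\end{proof}

By right-continuity, $\Lambda_t>0$ implies $J_t=1$. By Assumption~\ref{ass}(ii), on $\{J_t=1\}$ we have $e_{0,t}=1$ $\pi$-a.s., and $e_{s,t}=1$ $\nu_s$-a.s. Thus the exponentials can be dropped from $\rho_t(\Lambda_t)$ and $\rho_t(J_t)$. In particular, the system \eqref{eq-xy} reads
\begin{equation}\label{eq-xy2}
x(t)=\rho_t(\Gamma_t),\qquad y(t)=\rho_t(\Lambda_t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
Put $x(t):=\mu_t(\Gamma_t)$ and $y(t):=\mu_t(\Lambda_t)$. These functions are in $D_+$, by dominated convergence and the continuity of $\mu$ in total variation. The identity $\cR(\mu)=0$ says that $\mu$ solves \eqref{eq-linear}. So $\mu=\rho$ by Lemma~\ref{lem-linear}, and \eqref{eq-xy2} holds.

Conversely, let $(x,y)\in D_+^2$ satisfy \eqref{eq-xy2}. Taking $f=1$ in \eqref{eq-linear} gives $\rho_t(1)=1$. So $\rho$ is a flow, and \eqref{eq-linear} says that $\cR(\rho)=0$. By Proposition~\ref{prop-limit}, $\rho=\mu$, and \eqref{eq-xy2} determines $(x,y)$.
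\end{proof}

We have also shown that $\mu$ is given by \eqref{eq-rho} with $(x,y)=(\fS,\fF)$. Taking $f=J_t$ and $f=1-J_t$ there gives \eqref{eq-I} and \eqref{eq-U}. Hence
\begin{equation}\label{eq-obs-lim}
\fS(t)=\mu_t(\Gamma_t),\qquad\fF(t)=\mu_t(\Lambda_t),\qquad\bI(t)=\mu_t(J_t),\qquad\bU(t)=1-\bI(t).
\end{equation}

\subsection{Uniformity in time}

\begin{proof}[Proof of Theorem~\ref{thm-FLLN}]
Let $X_t$ be one of $\Gamma_t$, $\Lambda_t/\lambda_*$ and $J_t$, and let $\Delta^N:=\mu^N-\mu$. By \eqref{eq-obs} and \eqref{eq-obs-lim}, the error to be bounded is $\Delta_t^N(X_t)$. The bound at a fixed time follows from \eqref{eq-rate} with $f=X_t$. It remains to prove that
\begin{equation}\label{eq-unif}
\E\Big[\sup_{t\le T}|\Delta_t^N(X_t)|\Big]\to0,
\end{equation}
since locally uniform convergence implies convergence in $D$.

For an interval $V$, let $w_V(z):=\sup_{r,r'\in V}|X_r(z)-X_{r'}(z)|$. For the intervals used below, the supremum may be taken over rational times, so $w_V\in\cB$. Fix $\varepsilon>0$ and $t_0\in[0,T]$. Let $V=[t_0,t_0+\delta)$ or, if $t_0>0$, $V=(t_0-\delta,t_0)$. As $X_\cdot(z)$ is c\`adl\`ag, $w_V\to0$ pointwise when $\delta\downarrow0$. By Proposition~\ref{prop-limit} and dominated convergence, for $\delta$ small enough,
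\[
\sup_{t\in V}\mu_t(w_V)\le\mu_{t_0}(w_V)+2\lambda_*\delta\le\varepsilon.
\]
These intervals together form a neighborhood of $t_0$ in $\R_+$. By compactness, finitely many such intervals $V_1,\dots,V_n$ cover $[0,T]$. Choose $a_j\in V_j$. For $t\in V_j$ we have $|X_t-X_{a_j}|\le w_{V_j}$, so
\[
|\Delta_t^N(X_t)|\le|\Delta_t^N(X_{a_j})|+\mu_t^N(w_{V_j})+\mu_t(w_{V_j})
\le|\Delta_t^N(X_{a_j})|+|\Delta_t^N(w_{V_j})|+2\varepsilon.
\]
By \eqref{eq-rate}, the expectation in \eqref{eq-unif} is at most $2nC_T/\sqrt N+2\varepsilon$, where $n$ does not depend on $N$. Letting $N\to\infty$ and then $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Proof for the disease-free equilibrium}\label{sec-proof-dfe}

\begin{proof}[Proof of Theorem~\ref{thm-dfe}]
Let $B(t):=\int_0^t\fS(s)\fF(s)ds$. By monotone convergence, there is an $n$ such that $\kappa:=\E[n\wedge(1/\gamma_*)]>R_0$. Consider the test function $f(\ell,g,s):=n\wedge(1/\sup g)$. It satisfies $0\le f\le n$, $\nu_s(f)=\kappa$ and $\Gamma_sf\le1$. The identity $\cR_t(\mu,f/n)=0$ and the second line of \eqref{eq-xy} give
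\[
\kappa B(t)=\mu_t(f)-\pi(f)+\int_0^t\fF(s)\,\mu_s(\Gamma_sf)\,ds
\le n+\int_0^t\fF(s)\,ds\le n+\lambda_*\E[\eta_0]+R_0B(t).
\]
Hence $B(\infty)<\infty$. Formula \eqref{eq-rho} for $\mu_t$ thus involves only the two finite measures $\pi(dz)$ and $\nu_s(dz)\,dB(s)$. For both, almost everywhere, $\Lambda_t\to0$, $J_t\to0$ and $\Gamma_t\to\sup g$ as $t\to\infty$, while the exponential factors decrease to their limits. Dominated convergence in \eqref{eq-rho}, together with \eqref{eq-obs-lim}, gives the four limits. If $\gamma_{0,*}=\gamma_*=1$ almost surely, the same argument gives $1-\fS(t)=\mu_t(1-\Gamma_t)\to0$.
\end{proof}

\end{document}
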